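# Covering by Partitions: Small Monochromatic Components with Many Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the 1980s, Bierbrauer, Brandis, and Gyárfás studied the largest $n$ for which $K_n$ can be edge-colored with $k$ colors so that every monochromatic component has at most $m$ vertices. In 1991, Füredi and Gyárfás took up the problem for $t$-uniform hypergraphs. When $m$ is fixed and $k$ is large, resolvable designs give the answer only for special parameters.

We reduce this regime to a fractional relaxation. For graphs, we determine the answer exactly for every $m$ and all large $k$, in terms of a finite bin packing program. For every $t\ge3$, we determine the number of colors needed up to its second-order term. This gives the exact largest $n$ for all $k$ outside a set of density zero.

## 1 Introduction

Kirkman's schoolgirl problem of 1850 asks for seven partitions of fifteen points into triples that together cover every pair. More generally, for $m>t\ge2$, let $K_t(n,m)$ be the least number of partitions of $[n]$, with parts of size at most $m$, such that every $t$-set lies in some part. Let
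$$f_t(m,k):=\max\{n:K_t(n,m)\le k\}.$$
Equivalently, $f_t(m,k)$ is the largest $n$ such that the complete $t$-graph $K_n^t$ has a $k$-edge-coloring whose monochromatic components have at most $m$ vertices. Throughout, put
$$\kappa:=\tbinom{m-1}{t-1}.$$
Counting at one vertex gives $\kappa K_t(n,m)\ge\binom{n-1}{t-1}$, with equality exactly when a resolvable Steiner system exists. The problem is to find what happens for all other $n$.

For graphs, the answer involves the following program. We write $x\bmod m$ for the least nonnegative residue.

**Definition 1.1.** Let $2\le\delta<m$ and $u\in\mathbb Z$. A *pattern* is a multiset of fewer than $m$ elements of $[\delta]$ whose sum is congruent to $u$ modulo $m$. A *bin* is a multiset of elements of $[\delta]$ with sum at most $\delta$. Let $\beta(m,\delta,u)$ be the minimum of $\sum_Ly_L$ over nonnegative weights $x_P$ on patterns and $y_L$ on bins satisfying
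$$\sum_Px_P=1,\qquad \sum_Ly_L\,\mathrm{mult}_i(L)\ge(m-i)\sum_Px_P\,\mathrm{mult}_i(P)\quad(i\in[\delta]).$$
For $0\le b<m$, let $\delta(m,b)$ be the least $\delta\ge0$ such that either $m\mid b+\delta$, or $\delta\ge2$ and $\beta(m,\delta,b+\delta)<m-1$.

Our first main result is the following.

**Theorem 1.2.** *Let $m\ge3$, $k\ge1$ and $b:=(k-1)\bmod m$. Then*
$$f_2(m,k)\le(m-1)k+1-\delta(m,b),$$
*and equality holds whenever $k$ is sufficiently large in terms of $m$.*

Hypergraphs require a different program.

**Definition 1.3.** Let $m>t\ge3$, $a:=m-t+1$ and $I:=\{t,\dots,m-1\}$. Put $c_i:=i\big(1-\binom{i-1}{t-1}/\kappa\big)$. For $\pi,\ell\in\mathbb Z_{\ge0}^I$, define
$$s(\pi):=\Big(n-\sum_i i\pi_i\Big)\bmod m,\qquad c(\pi):=s(\pi)+\sum_ic_i\pi_i,$$
$$e(\ell):=\Big(\sum_i(i-t+1)\ell_i-(n-t+1)\Big)\bmod a.$$
Let $\lambda(n)$ be the minimum of $\mathbb Ec(\pi)+\mathbb Ee(\ell)$ over finitely supported random vectors $\pi,\ell$ such that
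$$\kappa\,\mathbb E\ell_i=\tbinom i{t-1}\mathbb E\pi_i\qquad(i\in I).\tag{1}$$

Adding $m$ to $\pi_i$ raises $c$ by $mc_i$, and adding $a$ to $\ell_i$ leaves $e$ unchanged. So we may restrict to $\pi_i<m$ and $\ell_i<a$ after introducing two nonnegative slack variables for each constraint. Thus $\lambda(n)$ is the optimum of a finite linear program, and it depends only on $m$, $t$ and $n\bmod ma$.

**Theorem 1.4.** *For fixed $m>t\ge3$, we have $K_t(n,m)=\widetilde K(n)+o(n^{t-2})$, where*
$$\widetilde K(n):=\frac1\kappa\left[\binom{n-1}{t-1}+\frac{\lambda(n)}n\binom n{t-1}\right].$$

**Corollary 1.5.** *For fixed $m>t\ge3$, we have $f_t(m,k)=\max\{n:\widetilde K(n)\le k\}$ for all $k$ outside a set of natural density zero.*

### 1.1 History of the Component Problem

The study of monochromatic components goes back to Gerencsér and Gyárfás [12] in 1967. Gyárfás [15] proved that every $k$-coloring of $K_n$, with $k\ge2$, has a component on at least $n/(k-1)$ vertices. Füredi [10] related the problem for a fixed number of colors to fractional matchings, and Füredi and Gyárfás [11] studied that regime for hypergraphs.

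Bierbrauer and Brandis [4] and Bierbrauer and Gyárfás [5] studied $f_2(m,k)$ as a Ramsey number for the family of all trees with $m$ edges. They obtained counting bounds and exact values for special parameters. To our knowledge, the value for all large $k$ was previously known only for small $m$.

### 1.2 History of Resolvable Coverings

In 1973, Ray-Chaudhuri and Wilson [23] proved the asymptotic existence of resolvable designs for $t=2$. This gives $f_2(m,k)=(m-1)k+1$ for large $k\equiv1\pmod m$. Erdős and Graham [9] used these colorings to bound multicolor Ramsey numbers of trees. In 2018, Keevash [18] extended the existence theorem to all $t$, which determines the leading term of $K_t(n,m)$.

For other orders, resolvable coverings by triples were constructed in [2, 21], and van Dam, Haemers, and Peek [6] studied coverings with nearly equal parts. Liu, Mohar, and Shi [22] used packings and coverings to determine the multicolor Ramsey numbers of the five-vertex path.

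### 1.3 On Explicit Values

Both programs can often be solved by hand.

**Proposition 1.6.** *Let $1\le b<m$, and let $\delta_0$ be the least positive integer with $\delta_0(\delta_0-1)>b(m-b)$. Then*
$$\min\{m-b,\delta_0\}\le\delta(m,b)\le\min\Big\{m-b,\ \delta_0+\Big\lceil\frac{b^2}{2(m-b)}\Big\rceil\Big\}.$$
*The lower bound is attained if $b\ge m/2$, if $b\le2$, if $b\mid\delta_0$, or if $m\le10$. It is not attained for $(m,b)=(11,4)$.*

For example, when $k\equiv2\pmod m$ is large, $f_2(m,k)$ falls short of the counting bound by $\sqrt m+O(1)$.

**Proposition 1.7.** *Let $m>t\ge3$, $s:=n\bmod m$ and $e_0:=(t-1-n)\bmod a$. If $s=0$, then $\lambda(n)=e_0$. If $e_0=0$, then $\lambda(n)=s-t\binom st/\kappa$.*

### 1.4 On the Novelty of Our Proof

Reducing a decomposition problem to a fractional one is a familiar theme [3, 7, 16]. Here, however, the usual relaxation sees only the leading term. Our programs instead describe how the unavoidable undersized parts can be arranged. For graphs this is a configuration program in the sense of Gilmore and Gomory [13], and its optimal solutions may mix several kinds of partition.

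The main work is to turn a solution into undersized parts whose complement satisfies every divisibility condition exactly. The remainder is then decomposed by Keevash's theorems, which we use as black boxes.

## 2 Proof Overview

We identify multisets of $t$-sets with integer vectors. For such a vector $J$, let $\deg_J(S)$ be the sum of its entries on sets containing $S$, and let $|J|:=\deg_J(\emptyset)$. We call $J$ *$K_m^t$-divisible* if $\binom{m-j}{t-j}\mid\deg_J(S)$ whenever $|S|=j<t$. Write $\partial B$ for the family of $t$-subsets of $B$. An $r$-graph is *sparse* if every $(r-1)$-set lies in $o(n)$ of its edges.

We refer to the partitions as *colors*, and to parts of size less than $m$ as *short blocks*.

### 2.1 Skeletons

A skeleton records the short blocks and the $t$-sets that will be covered more than once.

**Definition 2.1.** A *$C$-skeleton* with $k$ colors consists of a family $\mathcal B_c$ of disjoint short blocks for each color $c$, together with a multiset $R$ of $t$-sets. Let $r_v$ be the number of short blocks containing $v$, and let
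$$J:=K_n^t-\sum_c\sum_{B\in\mathcal B_c}\partial B+R.$$
We require the following.

- **(S1)** Each $|\mathcal B_c|\le C$ and each $r_v\le Cn^{t-2}$. Every $(t-1)$-set lies in at most $C$ short blocks and at most $C$ members of $R$. No $t$-set lies in two short blocks.
- **(S2)** $\sum_{B\in\mathcal B_c}|B|\equiv n\pmod m$ for every $c$.
- **(S3)** $J$ is $K_m^t$-divisible.
- **(S4)** $\deg_J(v)=\kappa(k-r_v)$ for every vertex $v$.

**Theorem 2.2 (Skeleton Theorem).** *Fix $m>t\ge2$ and $C$, and let $n$ be large. Suppose $k=n_1\cdots n_{t-1}$ for integers $n_j\in[n/m,n]$. If a $C$-skeleton with $k$ colors exists, then $K_t(n,m)\le k$.*

Both constructions then take three steps:

1. Place short blocks according to a solution of the program.
2. Choose $R$ so that (S3) and (S4) hold, adding singleton blocks if necessary.
3. Apply Theorem 2.2.

For graphs, (S4) gives each vertex a bounded budget, so vertices behave like bins. For $t\ge3$ this budget has order $n^{t-2}$, and the important integrality constraints are congruences at the $(t-1)$-sets.

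### 2.2 Outline of Rest of Paper

Section 3 proves the Skeleton Theorem. Sections 4 and 5 treat graphs and hypergraphs respectively. Section 6 proves Propositions 1.6 and 1.7.

## 3 Completing a Skeleton

In a hypergraph with a vertex partition, the *index* of a set is the vector of its intersection sizes with the parts. Given a set $\mathcal I$ of indices, let $F_{\mathcal I}(S)\in\mathbb Z^{\mathcal I}$ count the edges of $F$ of each index that contain $S$. The following is the nearly complete case of the generalized partite theorem in [19, Section 3], itself a case of [18, Theorem 7.8].

**Theorem 3.1 (Keevash).** *Let $H$ be a fixed vertex-partitioned $t$-graph, and let $\mathcal I$ be the set of indices of its edges. Let $F$ be a $t$-graph with a corresponding partition into parts of size between $n/v(H)$ and $n$, all of whose edges have index in $\mathcal I$. Suppose that:*

1. *every $(t-1)$-set lies in $o(n)$ non-edges with index in $\mathcal I$;*
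2. *for every $S\subseteq V(F)$, the vector $F_{\mathcal I}(S)$ lies in the group generated by the vectors $H_{\mathcal I}(S')$ with $S'$ of the same index as $S$.*

*If $n$ is large, then $F$ decomposes into copies of $H$ that respect the partitions.*

**Proof of Theorem 2.2.** We first extend each $e\in R$ to an $m$-set $Q_e\supseteq e$. The families $\partial Q_e-e$ must be disjoint from each other and from every $\partial B$. Choose the $Q_e$ in turn, uniformly among the valid options, and stop if some $(t-1)$-set lies in more than $\sqrt n$ chosen sets.

Until we stop, all but an $O(n^{-1/2})$ proportion of the extensions of $e$ are valid. Fix a $(t-1)$-set $\sigma$. There are $O(n^{t-1-j})$ members $e\in R$ with $|e\cap\sigma|=j$. For each of them, the conditional probability that $\sigma\subseteq Q_e$ is $O(n^{-(t-1-j)})$. These probabilities sum to $O(1)$. By a Chernoff bound and a union bound, the process finishes with high probability.

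Next, identify the colors with $W_1\times\dots\times W_{t-1}$, where $|W_j|=n_j$, by a uniformly random bijection. A *line* is a set of colors obtained by fixing all coordinates but one. Assign each $Q_e$ in turn to a uniformly random color whose current blocks are disjoint from it. Every vertex lies in $O(n^{t-3/2})$ blocks, so almost all of the $\Theta(n^{t-1})$ colors are available.

Let $V_c$ be the set of vertices in no block of color $c$. Each color receives $O(1)$ sets $Q_e$ in expectation. For a given vertex $v$ and line, the expected number of colors $c$ on the line with $v\notin V_c$ is $O(\sqrt n)$. By Chernoff bounds, we may assume that all these counts are at most $n^{2/3}$.

Put $G:=J-\sum_{e\in R}\partial Q_e$. This is a simple $t$-graph with sparse complement, and every $t$-set outside $G$ is already covered. By (S2)–(S4), $G$ is $K_m^t$-divisible and
$$m\mid|V_c|,\qquad\deg_G(v)=\kappa\,|\{c:v\in V_c\}|.\tag{2}$$

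Following [18], we encode colors by auxiliary vertices. Let $F$ have parts $[n],W_1,\dots,W_{t-1}$. Its edges are those of $G$ and all sets $\{v\}\cup c$ with $v\in V_c$. Let $H$ have parts $[m],\{w_1\},\dots,\{w_{t-1}\}$. Its edges are all $t$-subsets of $[m]$ and all sets $\{v,w_1,\dots,w_{t-1}\}$ with $v\in[m]$.

Condition 1 of Theorem 3.1 holds by the preceding estimates. For condition 2, suppose $S'$ has $j$ vertices in $[m]$.

- If $S'$ contains no $w_i$, its vector is $\big(\binom mt,m\big)$ for $j=0$, $(\kappa,1)$ for $j=1$, and $\big(\binom{m-j}{t-j},0\big)$ for $j\ge2$.
- If $S'$ contains some $w_i$, its vector is $(0,m)$ for $j=0$, $(0,1)$ for $j=1$, and zero otherwise.

In each case, condition 2 follows from (2) and the divisibility of $G$. For $S=\emptyset$, we use $t|G|=\kappa\sum_c|V_c|$.

The resulting decomposition partitions each $V_c$ into $m$-sets, and these $m$-sets cover $G$. Together with the earlier blocks, they form the required $k$ partitions. ∎

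## 4 Graphs: Proof of Theorem 1.2

Write $n=(m-1)k+1-\delta$, so that $-n\equiv b+\delta\pmod m$. A block of size $m-i$ has *shortfall* $i$. We regard it as placing an *item* of weight $i$ at each of its $m-i$ vertices. Let $w(v)$ be the total weight at $v$.

### 4.1 The Upper Bound

Suppose that $k$ partitions cover all pairs and that $\delta<\delta(m,b)$. Every vertex meets $n-1$ others, so $w(v)\le\delta$. In particular $\delta\ge0$. By the definition of $\delta(m,b)$, we have $m\nmid n$. Hence every color has a short block, and $\delta\ge1$.

Suppose $\delta=1$, and let $u:=(b+1)\bmod m\ge1$. Every color has at least $u$ blocks of size $m-1$, while each vertex lies in at most one short block. Thus $ku(m-1)\le n=k(m-1)$, so $u=1$ and $b=0$. This contradicts $\delta(m,0)=0$.

Suppose $\delta\ge2$. The shortfalls of each color lie in $[\delta]$ and have sum congruent to $b+\delta$. Any $m$ integers contain a nonempty submultiset with sum divisible by $m$. Deleting such submultisets leaves a pattern. The items at each vertex form a bin. Dividing the numbers of patterns and bins of each kind by $k$ gives
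$$\beta(m,\delta,b+\delta)\le n/k<m-1,$$
contradicting $\delta<\delta(m,b)$.

### 4.2 The Construction

Let $\delta=\delta(m,b)$ and let $k$ be large. If $m\mid b+\delta$, we use no short blocks.

Otherwise $\delta\ge2$ and $\beta(m,\delta,b+\delta)<m-1$. Clear denominators in a rational optimal solution. This gives a list of $N$ patterns in which each entry $i$ is a block of $m-i$ items. These items are distributed among $\nu<(m-1)N$ bins, each of weight at most $\delta$.

Different blocks may meet the same bins, so we pass to a covering space. Let $X$ be the set of items and let $\Gamma:=\mathbb Z_3^X$, with standard basis $(\mathbf e_x)$. Take a color $(P,g)$ for every listed pattern $P$ and $g\in\Gamma$. Take a vertex $(L,g)$ for every one of the $\nu$ bins $L$ and $g\in\Gamma$. If the item $x$ belongs to $P$ and lies in $L$, then the color $(P,g)$ places it at $(L,g+\mathbf e_x)$.

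The items of one color occupy distinct vertices. Moreover $(L,g)$ receives exactly one copy of each item in $L$, so its weight is at most $\delta$.

Suppose two colors share two vertices, using items $x\ne y$ and $x'\ne y'$ respectively. Then $\mathbf e_x+\mathbf e_{y'}=\mathbf e_{x'}+\mathbf e_y$. Over $\mathbb Z_3$ this forces $x=x'$, and then the two colors coincide. So no pair lies in two short blocks.

Take $\lfloor k/(N|\Gamma|)\rfloor$ disjoint copies of this structure. Give each of the $O(1)$ remaining colors $(b+\delta)\bmod m$ blocks of size $m-1$ on private vertices. We have used $\nu k/N+O(1)\le n-\Omega(k)$ vertices. Add unused vertices to bring the total to $n$.

In both cases (S2) holds, every $w(v)\le\delta$, and $\Omega(k)$ vertices have weight zero. Summing over short blocks,
$$\sum_v(\delta-w(v))=(m-1)\Big(kn-\sum_B|B|\Big)-n(n-1)+\sum_B|B|(|B|-1).$$
This is even, since $m\mid kn-\sum_B|B|$. No vertex contributes more than half of the sum. Hence there is a loopless multigraph $R$ with $\deg_R(v)=\delta-w(v)$.

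Now $\deg_J(v)=(m-1)(k-r_v)$, which is (S4). Summing over $v$ gives $m(m-1)\mid2|J|$, so (S3) holds. Condition (S1) holds with a constant depending only on $m$. Theorem 2.2 completes the proof. ∎

## 5 Hypergraphs: Proof of Theorem 1.4

Fix $m>t\ge3$. We may fix the residue of $n$ modulo $ma$ and write $\lambda=\lambda(n)$.

### 5.1 The Lower Bound

Consider a covering with $k$ colors. We may assume that $\kappa k=\binom{n-1}{t-1}+O(n^{t-2})$, and that all parts of size less than $t$ are singletons. Let $\pi_i$ count the blocks of size $i$ in a uniformly random color. Let $\ell_i$ count the blocks of size $i$ containing a uniformly random $(t-1)$-set.

Let $T:=\sum_B|B|\binom{|B|-1}{t-1}$, summed over all blocks. Each color has at least $s(\pi)$ singletons, so
$$\kappa kn-T\ge\kappa k\,\mathbb Ec(\pi).$$
For each $(t-1)$-set $\sigma$, the quantity $\sum_{B\supseteq\sigma}(|B|-t+1)-(n-t+1)$ is nonnegative. It is congruent modulo $a$ to the value of $e(\ell)$ at $\sigma$. Summing over $\sigma$ gives
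$$T\ge n\tbinom{n-1}{t-1}+\tbinom n{t-1}\mathbb Ee(\ell).$$
With $\theta:=\kappa k/\binom n{t-1}=1+O(1/n)$, we obtain
$$\kappa k-\tbinom{n-1}{t-1}\ge\tfrac1n\tbinom n{t-1}\big(\theta\,\mathbb Ec(\pi)+\mathbb Ee(\ell)\big).$$

Double counting gives $\kappa\mathbb E\ell_i=\theta\binom i{t-1}\mathbb E\pi_i$. If $\theta\le1$, replacing $\pi$ by zero with probability $1-\theta$ yields (1). If $\theta>1$, replacing $\ell$ by zero with probability $1-1/\theta$ does so. Either way $\theta\mathbb Ec(\pi)+\mathbb Ee(\ell)\ge\lambda-O(1/n)$, as required.

### 5.2 Tools for the Construction

The first tool is a consequence of [8, Theorem 1.2]; see also [1].

**Theorem 5.1.** *Fix $u\ge2$ and $\eta>0$, and let $\Delta\to\infty$. Consider a $u$-graph with at most $\Delta^{1/\eta}$ vertices, all degrees $(1+o(1))\Delta$, and codegrees at most $\Delta^{1-\eta}$. Given at most $\Delta^{1/\eta}$ vertex sets, each of size at least $\Delta^\eta$, some matching covers a $1-o(1)$ proportion of each set.*

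The second is a case of [17, Theorem 1.10].

**Theorem 5.2 (Keevash).** *For $q>r\ge1$ there is $h$ such that the following holds for fixed $\omega>0$ and large $n$. A $K_q^r$-divisible $r$-multigraph $d$ on $[n]$ has a $K_q^r$-decomposition provided that:*

1. *its $q$-cliques have weights in $[\omega n^{r-q},\omega^{-1}n^{r-q}]$ that sum to $(1+o(1))d_\sigma$ over each $r$-set $\sigma$;*
2. *whenever $E$ is an $r$-graph without isolated vertices, and at most $h$ of its edges are not contained in $S\subseteq V(E)$, every injection $S\to[n]$ has at least $\omega n^{|V(E)\setminus S|}$ injective extensions mapping those edges to edges of $d$.*

The third tool corrects divisibility. It uses the signed octahedra of Graver and Jurkat [14], and the device of moving a vector onto a sparse random host, as in [20].

**Lemma 5.3.** *Fix $m>r\ge2$. There is a sparse $r$-graph $Y$ on $[n]$ with the following property. For every integer vector $u$ on the $r$-sets, there is an integer vector $w$ supported on $Y$, with entries in $[0,m!)$, such that $u+w$ is $K_m^r$-divisible.*

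**Proof.** Include each $r$-set in $Y$ independently with probability $1/\log n$. With high probability $Y$ is sparse, and any collection of at most $2^r$ sets of size $r-1$ has at least $\sqrt n$ common neighbors.

Given $\{x_1,\dots,x_r\}$, we can therefore choose new vertices $y_1,\dots,y_r$ in turn so that every other transversal of the pairs $\{x_j,y_j\}$ belongs to $Y$. Sign each transversal by the parity of its number of vertices $y_j$. The resulting vector has degree zero at every set of size less than $r$.

Subtracting multiples of these vectors turns $u$ into a vector $u'$ supported on $Y$, with the same degrees at all sets of size less than $r$. Take $w\equiv-u'\pmod{m!}$. ∎

### 5.3 Finishing

Fix $\pi,\ell$ attaining $\lambda$, and a small $\varepsilon>0$. Constants in $O(\varepsilon)$ depend only on $m,t,\pi,\ell$. Let $A$ be large compared with these constants, and put $\rho:=\frac1n\binom n{t-1}$. Choose $k=n_1\cdots n_{t-1}$, with each $n_j\in[n/m,n]$, such that
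$$\kappa k-\tbinom{n-1}{t-1}=(\lambda+A\varepsilon+o(1))\rho.\tag{3}$$

To see that this is possible, take $n_3,\dots,n_{t-1}$ to be the integer part of the $(t-1)$-th root of the target. The target for $n_1n_2$ is then within $O(\sqrt n)$ of some $(x-y)(x+y)$ with $y=O(\sqrt n)$. The total error is $O(n^{t-5/2})$.

It suffices to build a skeleton with $k$ colors, since $\varepsilon$ is arbitrary. Note that $\kappa k/n=(1+o(1))\rho$.

**Step 1: Short blocks.** Independently for each $(t-1)$-set $\sigma$, let $\ell^\sigma$ be zero with probability $\varepsilon$, and a sample of $\ell$ otherwise. Independently, let $z_\sigma$ be Bernoulli with mean $\varepsilon$. All concentration estimates below hold with high probability, and we fix an outcome satisfying them.

For $i\in I$ and $j\ge1$, the *layer* $\{\sigma:\ell^\sigma_i\ge j\}$ is either empty or a binomial random $(t-1)$-graph of constant density. There are boundedly many nonempty layers, and we process them in turn.

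For the current layer, form a hypergraph whose vertices are the sets in the layer. Its edges are the $i$-cliques of the layer that share no $t$-set with an earlier block. Earlier blocks exclude only $O(n^{i-t})$ cliques at each $\sigma$. Thus the degrees are $(1+o(1))\Delta$ with $\Delta=\Theta(n^{i-t+1})$, and the codegrees are $O(\Delta/n)$.

Apply Theorem 5.1, tracking the sets of the layer that contain each $(t-2)$-set. This gives blocks of size $i$ that pack the layer and leave a sparse remainder. No two blocks chosen in this step share a $t$-set.

Let $\hat\ell^\sigma_i$ count the chosen blocks of size $i$ containing $\sigma$. Then $\hat\ell^\sigma=\ell^\sigma$ outside a sparse $(t-1)$-graph. By (1), every vertex lies in
$$(1-\varepsilon+o(1))\,\frac{ik}n\,\mathbb E\pi_i\tag{4}$$
blocks of size $i$.

**Step 2: Colors.** Assign vectors to the colors in proportions approximating the law of $\pi$. A color assigned $\pi$ has $\pi_i$ places for blocks of size $i$.

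By (4), the blocks of each size occupy a $1-\varepsilon+o(1)$ proportion of their places. Any block meets earlier blocks in only $O(n^{t-2})$ colors. So we can place all the blocks greedily, keeping each color's blocks disjoint.

Let $s_c\in[0,m)$ be the number of singletons that color $c$ now needs for (S2). Only $O(\varepsilon k)$ places are empty, so
$$\sum_cs_c=k\big(\mathbb Es(\pi)+O(\varepsilon)\big).\tag{5}$$

**Step 3: Divisibility.** Put $J_0:=K_n^t-\sum_B\partial B$. By the definition of $e$, the numbers
$$u_\sigma:=\frac{\deg_{J_0}(\sigma)+e(\hat\ell^\sigma)}a+z_\sigma$$
are integers. Apply Lemma 5.3 with $r=t-1$ to obtain $w$, and define a $(t-1)$-multigraph by
$$d_\sigma:=e(\hat\ell^\sigma)+a(z_\sigma+w_\sigma).$$
Then $\deg_{J_0}(\sigma)+d_\sigma=a(u_\sigma+w_\sigma)$. Sum this over all $\sigma$ containing a given $j$-set $S$, where $j<t$. Since $a\binom{m-j}{t-1-j}=(t-j)\binom{m-j}{t-j}$, we obtain
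$$(t-j)\deg_{J_0}(S)+\deg_d(S)\equiv0\pmod{(t-j)\tbinom{m-j}{t-j}}.\tag{6}$$
In particular, $d$ is $K_t^{t-1}$-divisible.

We now check the hypotheses of Theorem 5.2. The entries of $d$ are bounded. Outside a sparse set, they agree with the independent variables $e(\ell^\sigma)+az_\sigma$, whose mean is $\mu=\mathbb Ee(\ell)+O(\varepsilon)$. By Chernoff bounds, giving each $t$-clique $Q$ the weight
$$\frac1{n\mu^{t-1}}\prod_{\sigma\subset Q}d_\sigma$$
verifies condition 1. Condition 2 holds because $d$ contains the random hypergraph $\{\sigma:z_\sigma=1\}$. This extra layer keeps enough cliques in the support, much as seeding does in [7].

Let $R$ be a $K_t^{t-1}$-decomposition of $d$, viewed as a multiset of $t$-sets. Then $\deg_d(S)=(t-j)\deg_R(S)$, so (6) shows that $J:=J_0+R$ is $K_m^t$-divisible. Furthermore, every vertex satisfies
$$\deg_R(v)=\frac{\deg_d(v)}{t-1}=\big(\mathbb Ee(\ell)+O(\varepsilon)\big)\rho.\tag{7}$$

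**Step 4: Singletons.** Let $r'_v$ count the blocks chosen so far that contain $v$, and put
$$y_v:=k-r'_v-\deg_J(v)/\kappa.$$
This is an integer by divisibility. Expanding $\deg_J(v)$ gives
$$\kappa y_v=\kappa k-\tbinom{n-1}{t-1}-\sum_{B\ni v}\Big(\kappa-\tbinom{|B|-1}{t-1}\Big)-\deg_R(v).$$
By (3), (4) and (7), it follows that
$$y_v=\frac kn\big(\mathbb Es(\pi)+A\varepsilon+O(\varepsilon)\big).$$
By the choice of $A$ and (5), every $y_v=\Theta(n^{t-2})$ and $\sum_vy_v\ge\sum_cs_c$.

Since $\binom mt$ divides $|J|$, the number $\sum_v\deg_J(v)/\kappa=t|J|/\kappa$ is a multiple of $m$. Hence
$$\sum_vy_v\equiv kn-\sum_B|B|\equiv\sum_cs_c\pmod m.$$
Increase the $s_c$ by multiples of $m$, as evenly as possible, until the two sums agree. The $s_c$ remain bounded.

Give color $c$ exactly $s_c$ singleton places, and fill all these places using each vertex $v$ exactly $y_v$ times. Suppose a place in color $c$ holds a vertex $v$ that occurs elsewhere in $c$. Swap it with a place in a color $c'$ holding $v'$, where $v$ does not occur in $c'$ and $v'$ does not occur in $c$. Only $O(n^{t-2})$ of the $\Theta(n^{t-1})$ places are unsuitable. Each swap reduces the number of repetitions, so eventually none remains.

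Singletons do not change $J$. Conditions (S1)–(S3) therefore hold, and (S4) holds by the definition of $y_v$. Theorem 2.2 completes the proof of Theorem 1.4. ∎

**Proof of Corollary 1.5.** The formula can fail only if $k$ lies between $K_t(n,m)$ and $\widetilde K(n)$ for some $n$. Each $n$ excludes $o(n^{t-2})$ values of $k$. Only $n=O(x^{1/(t-1)})$ are relevant to $k\le x$, so $o(x)$ such values are excluded. ∎

## 6 Evaluating the Programs

**Proof of Proposition 1.6.** By definition $\delta(m,b)\le m-b$, and $\delta\in\{0,1\}$ cannot qualify when $\delta<m-b$. So let $2\le\delta<m-b$. Every pattern has sum $b+\delta+jm$ for some $j\ge0$. We claim that the total weight of its items satisfies
$$\sum_{i\in P}i(m-i)\ge\delta(m-\delta)+b(m-b).$$
If $j=0$ and $b\le\delta$, this follows from concavity. Otherwise it follows from the lower bound $(m-\delta)(b+\delta+jm)$. Each bin holds weight at most $\delta$. Hence $\beta<m-1$ forces $b(m-b)<\delta(\delta-1)$. This proves the lower bound, which equals $m-b$ when $b\ge m/2$.

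Now let $b<m/2$ and $\delta_0\le\delta<m-b$, so that $b<\delta$. Put $x:=\delta\bmod b$. Use the pattern $(\delta,1,\dots,1)$, with $b$ ones, with weight $x/\delta$. Use the pattern $(\delta,b)$ with the remaining weight.

Pack the items of weight $b$ in groups of $\lfloor\delta/b\rfloor$, completing each bin with $x$ unit items. This needs $b(m-b)x/\delta$ unit items, and $b(m-1)x/\delta$ are available. All remaining items also fill bins exactly. Therefore $\beta<m-1$ whenever
$$b(m-b)+b(b-1)x/\delta<\delta(\delta-1).$$
This holds at $\delta=\delta_0$ if $b\le2$ or $b\mid\delta_0$. Raising $\delta_0$ by $g\ge1$ raises the right side by at least $2g\delta_0$, while the second term on the left is less than $b^3/\delta_0$. As $\delta_0^2>b(m-b)$, the choice $g=\lceil b^2/(2(m-b))\rceil$ suffices.

For $m\le10$, the only case left is $(m,b)=(9,3)$, where $\delta_0=5$. Take eleven patterns $(5,3)$ and six patterns $(5,2,1)$. Their items fill $68$ bins $(5)$, $42$ bins $(3,2)$ and $24$ bins $(3,1,1)$. Thus $\beta\le134/17<8$.

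For $(m,b)=(11,4)$ we have $\delta_0=6$. Price the items of weights $1,\dots,6$ at $\frac17,\frac27,\frac12,\frac57,\frac67,1$. Every bin costs at most $1$. Pattern entries $1,\dots,6$ then cost $\frac{10}7,\frac{18}7,4,5,\frac{36}7,5$ respectively.

A pattern with sum $10$ and no entry $6$ costs at least its sum. One with an entry $6$ costs at least $5+4\cdot\frac54=10$. A pattern with sum at least $21$ costs at least $21\cdot\frac56>10$. Hence $\beta\ge10$, and $\delta(11,4)=7$. ∎

**Proof of Proposition 1.7.** We have $e(\ell)\ge e_0-\sum_i(m-i)\ell_i$, and
$$\kappa c_i\ge i(m-i)\tbinom{i-1}{t-2}\ge(m-i)\tbinom i{t-1}.$$
Together with (1), these give $\lambda\ge e_0$. If $s=0$, equality is attained by $\pi=\ell=0$.

The blocks and singletons described by $\pi$ have total size $s+jm$ for some $j\ge0$. By convexity they contain at most $j\binom mt+\binom st$ sets of size $t$. Hence $c(\pi)\ge s-t\binom st/\kappa$. Equality holds for one block of size $s$, or for $s$ singletons if $s<t$. If $e_0=0$, we can satisfy (1) with $\ell$ supported on multiples of $a$, and then $e(\ell)=0$. ∎

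## 7 Concluding Remarks

For $t\ge3$ we have not determined $K_t(n,m)$ exactly, and so Corollary 1.5 leaves a set of values of $k$ of density zero undecided. An exact result would have to treat the congruences at smaller sets without the slack in (3).

For graphs, the threshold on $k$ comes from Theorem 3.1 and is surely far from the truth. It would be interesting to know whether Theorem 1.2 holds once $k$ exceeds a polynomial in $m$. It would also be interesting to describe the limiting behavior of $\delta(m,b)/m$ when $b/m$ tends to a constant in $(0,1/2)$.
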